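\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\ovr{\overline}
\def\wtl{\widetilde}
\def\Om{\Omega}
\def\bd{\partial}
\def\sm{\setminus}
\def\sbs{\subset}
\def\aC{\mathbb C}
\def\aR{\mathbb R}
\def\aD{\mathbb D}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The size of the pluripotential compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that Poletsky's pluripotential compactification can be as large as its definition allows. Any smooth strongly pseudoconvex domain in $\aC^n$, $n\ge2$, can be changed near one boundary point into a hyperconvex domain on which every negative plurisubharmonic function is a limit of multiples of pluricomplex Green functions whose single pole tends to this point. Hence boundary functions need not be maximal, and a domain need not be embedded in its compactification.
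\par We also prove that neither phenomenon occurs if the boundary is locally convexifiable and is either strictly convex or of finite type. For every strongly pseudoconvex domain with $C^2$ boundary the compactification is the Euclidean closure.
\end{abstract}
\keywords{Pluricomplex Green function, maximal plurisubharmonic functions, Martin boundary}
\subjclass[2020]{Primary: 32U35; secondary: 32J05, 31C35}
\maketitle

\section{Introduction}
The subject of this paper is the biholomorphically invariant compactification that Poletsky \cite{P} built on the model of Martin's. We show that it can be the whole compact set in which it is constructed, and that it is the Euclidean closure for all strongly pseudoconvex domains.

Poletsky assigns to a point $w$ of a domain $D$ the pluricomplex Green function with pole at $w$, divided by its norm in a suitable space $L^1(D,V)$. This is a continuous injection $\Phi$ of $D$ into the compact set $S(D)$ of negative plurisubharmonic functions of norm one. The compactification $\wtl D$ is the closure of $\Phi(D)$, and the main theorem of \cite{P} says that biholomorphisms extend to homeomorphisms of compactifications. The map $\Phi$ is shown there to be a homeomorphism only on compact sets. The question whether boundary limits of Green functions are maximal, as Martin kernels are harmonic, is left open.

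The ball, the bidisk and smooth strongly convex domains are treated in \cite{P}. Bracci, Saracco and Trapani \cite{BST} obtained $\wtl D=\ovr D$ for smooth strongly pseudoconvex domains whose Green function is symmetric, a condition that can fail \cite{BD}. Convex domains of finite type were studied by Arosio, Bracci and Fiacchi \cite{ABF}. In all these cases the limits are maximal.

Our main result, Theorem \ref{T:main}, answers the question in the negative in every dimension $n\ge2$. It gives a bounded hyperconvex domain $D$, smooth and strongly pseudoconvex except at one boundary point $p$, such that \emph{every} function in $S(D)$ is a limit of $\Phi(w_j)$ for some sequence $w_j\to p$. Thus $\wtl D=S(D)$ is a Hilbert cube, and $\Phi^{-1}$ is nowhere continuous. The closest earlier results are Lelong's approximation by maximal functions \cite{L2} and Poletsky's approximation by Green functions with many poles \cite{P2}. Here the domain is fixed and there is only one pole.

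For the proof we remove a small cap from a domain, except for a very thin tube around a hypersurface $\{f=0\}$, and put the pole in the tube. The normalized Green function then acquires the singularity of $\log|f|$ along a whole component of the hypersurface. We estimate the strength of this singularity by Kiselman's minimum principle \cite{Ki}, in a way suggested by the Legendre duality of Ross and Witt Nystr\"om \cite{RW}. It remains to approximate by irreducible divisors. Approximation of this kind goes back to Lelong \cite{L1} and Demailly \cite{D1}; we prove the version with boundary control that we need.

In the other direction, Theorems \ref{T:loc} and \ref{T:glob} show that over a strictly convexifiable point, or a convexifiable point of finite type, the compactification is the horofunction boundary of a local convex model and consists of maximal functions. Combined with results of Arosio and Fiacchi \cite{AF} on convex domains, this gives $\wtl D=\ovr D$ for all strongly pseudoconvex domains with $C^2$ boundary, with no symmetry assumption. We do not decide the maximality question for general smooth weakly pseudoconvex domains.

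\section{Green functions}
All domains below are bounded and lie in $\aC^n$, $n\ge2$. We put $dd^c=\frac i\pi\bd\bar\bd$, so that $dd^c\log|f|$ is the current of integration over the divisor of $f$. Let $PSH^-(D)$ be the cone of plurisubharmonic functions $u\le0$ on $D$, $u\not\equiv-\infty$, with the topology of $L^1_{loc}$. A sequence in $PSH^-(D)$ that is bounded in $L^1_{loc}$ has a convergent subsequence, and the limit equals the pointwise upper limit of that subsequence almost everywhere. An inequality between plurisubharmonic functions that holds almost everywhere holds everywhere (see \cite{H}).

The Green function $g_D(\cdot,w)$ is the largest $u\in PSH^-(D)$ such that $u(z)\le\log|z-w|+O(1)$ near $w$. It is locally bounded and maximal on $D\sm\{w\}$. Holomorphic maps $F:D\to D'$ satisfy $g_{D'}(F(z),F(w))\le g_D(z,w)$. If domains $D_k$ increase to $D$, then $g_{D_k}$ decrease to $g_D$. For these facts see \cite[Chapter 6]{K}.

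\begin{Lemma}\label{L:comp}
Let $O\sbs D$ be open and $w\in D\sm\ovr O$. If $v\le0$ is plurisubharmonic on $D$ and $v\le g_D(\cdot,w)$ on $D\cap\bd O$, then $v\le g_D(\cdot,w)$ on $O$.
\end{Lemma}
\begin{proof}
The function equal to $\max\{v,g_D(\cdot,w)\}$ on $O$ and to $g_D(\cdot,w)$ elsewhere belongs to $PSH^-(D)$ and has a logarithmic pole at $w$.
\end{proof}

By \cite[Theorem 5.1]{P} there is a \emph{norming} volume form $V$ on $D$. This means that each $u\in PSH^-(D)$ has finite norm $\|u\|_V=\int_D|u|\,dV$, that $u\le-C(K)\|u\|_V$ on every compact set $K$ with some $C(K)>0$, and that the integrals of $|u|$ outside large compact sets are small relative to $\|u\|_V$, uniformly in $u$. Consequently convergence in $PSH^-(D)$ is the same as convergence in $L^1(D,V)$, and the set
\[S(D)=\{u\in PSH^-(D):\ \|u\|_V=1\}\]
is compact. The map $\Phi(w)=g_D(\cdot,w)/\|g_D(\cdot,w)\|_V$ is continuous and injective \cite[Lemma 6.2]{P}. The closure of $\Phi(D)$ is the \emph{pluripotential compactification} $\wtl D$, and the closure of $\wtl D\sm\Phi(D)$ is the \emph{pluripotential boundary} $\bd_PD$.

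For $p\in\bd D$ we denote by $\wtl D_p$ the set of limits of $\Phi(w_j)$ over all sequences $w_j\to p$. A function $u\in S(D)$ lies in $\wtl D_p$ if and only if $\lambda_jg_D(\cdot,w_j)\to u$ in $L^1_{loc}$ for some $w_j\to p$ and $\lambda_j>0$.

\section{Thin tubes}
In this section and the next, $\Om=\{\rho<0\}$ is a domain, $\rho$ is smooth and strictly plurisubharmonic near $\ovr\Om$, and $d\rho\ne0$ on $\bd\Om$. We also fix an open set $W$ that meets $\bd\Om$.

A \emph{dent of $\Om$ in $W$} is a domain $\Om'=\{\rho+\sigma<0\}$ with the following properties. The function $\sigma\ge0$ is smooth and plurisubharmonic near $\ovr\Om$ and vanishes outside a compact subset of $W$; we have $d(\rho+\sigma)\ne0$ on $\bd\Om'$; and some diffeomorphism of $\aC^n$ supported in $W$ carries $\Om$ onto $\Om'$.

Let $\cL$ be the set of all $u\in PSH^-(\Om)$ such that for every compact $K\sbs\Om$ and every $\eta>0$ there are a dent $\Om'$ of $\Om$ in $W\sm K$, a point $w\in\Om'\cap W$ and a number $\lambda>0$ with
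\[\|\lambda g_{\Om'}(\cdot,w)-u\|_{L^1(K)}<\eta.\]
Clearly $\cL$ is a closed cone. Our aim is to show that $\cL=PSH^-(\Om)$.

We call a triple $(f,q,Y)$ \emph{admissible} if
\begin{enumerate}
\item $f$ is holomorphic near $\ovr\Om$, $|f|<1$ on $\ovr\Om$, and $df\ne0$ on $\{f=0\}\cap\Om$;
\item $q\in W\cap\bd\Om$, $f(q)=0$, and $df\wedge\bd\rho\ne0$ at $q$;
\item $Y$ is a connected component of $\{f=0\}\cap\Om$ that contains all points of this set close to $q$.
\end{enumerate}

\begin{Lemma}\label{L:tube}
For every admissible triple $(f,q,Y)$ there is $v\in\cL$ such that $v\ge\log|f|$ and $dd^cv\ge[Y]$.
\end{Lemma}
\begin{proof}
\emph{Step 1: the dents.} Let $\zeta$ be the Levi polynomial of $\rho$ at $q$, normalized so that $\rho-\re\zeta$ is a positive definite Hermitian form in $z-q$ up to terms of third order. By (2) we can complete $\zeta$ and $t=f$ to holomorphic coordinates $x=(\zeta,y,t)$ centered at $q$, where $y\in\aC^{n-2}$. Fix a small polydisk $Q\sbs W$ in these coordinates such that $\{f=0\}\cap\Om\cap Q\sbs Y$ and, on $Q$, we have $|t|<1/2$, $\bd\rho/\bd(\re\zeta)>0$ and
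\begin{equation}\label{e:levi}
\re\zeta+c|x|^2\le\rho\le\re\zeta+C|x|^2,\qquad c,C>0.
\end{equation}
For small $r>0$ put
\[E_r=\{x\in Q\cap\ovr\Om:\ \re\zeta\ge-r\},\qquad \xi=\frac{\zeta+r}{r^2},\qquad w_r=(-r+r^2,0,0).\]
By \eqref{e:levi} the cap $E_r$ is compact and lies within distance $O(\sqrt r)$ of $q$. Note that $\xi(w_r)=1$.

Choose a smooth convex nondecreasing function $\chi$ on $\aR$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi(1)>\sup_\Om|\rho|$. For $\mu>2$ let
\[\sigma_\mu=\chi\left(|te^{\mu\xi}|^2\right)\quad\text{on }Q.\]
This function vanishes where $\re\xi\le0$. By \eqref{e:levi} the part of $Q\cap\{\rho<r\}$ where $\re\xi\ge0$ is relatively compact in $Q$. So $\sigma_\mu$ extends by zero to a smooth plurisubharmonic function near $\ovr\Om$. Let $\Om_\mu=\{\rho+\sigma_\mu<0\}$.

Both $\rho$ and $\rho+\sigma_\mu$ have positive derivative in the direction $\re\zeta$ on $Q$. Hence near $q$ the boundaries of $\Om$ and $\Om_\mu$ are smooth graphs in this direction, and they differ only within $E_r$. Sliding points in this direction, we get a diffeomorphism that carries $\Om$ onto $\Om_\mu$ and is supported within distance $O(\sqrt r)$ of $q$. Thus for any compact $K\sbs\Om$ and all small $r$, every $\Om_\mu$ is a dent in $W\sm K$. It contains $w_r$ and $\Om\sm E_r$.

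In Steps 2 and 3 the number $r$ is fixed, and $g_\mu=g_{\Om_\mu}(\cdot,w_r)$.

\emph{Step 2: the lower estimate.} Define
\[\psi(\xi)=2\re\xi+\log\left|\frac{\xi-1}{\xi+1}\right|\ \text{ if }\re\xi\ge0,\qquad\psi(\xi)=0\ \text{ if }\re\xi\le0.\]
This function is continuous across the imaginary axis, and its normal derivative from the right is $2-2/(1+|\xi|^2)\ge0$ there. So it is subharmonic on $\aC$, and $\psi(\xi)$, extended by zero outside $E_r$, is plurisubharmonic on $\Om$.

On $\Om_\mu\cap E_r$ we have $\sigma_\mu<\chi(1)$, so $\log|f|+\mu\re\xi<0$; also $\psi\le2\re\xi$ there. Therefore $\frac2\mu\log|f|+\psi(\xi)$ is negative on $\Om_\mu$. Near $w_r$ it is at most $\log|\xi-1|+O(1)$, so it does not exceed $g_\mu$. In particular
\begin{equation}\label{e:low}
\frac\mu2g_\mu\ge\log|f|\quad\text{on }\Om\sm E_r.
\end{equation}

\emph{Step 3: the upper estimate.} Put $R=1/(2r)$ and $\beta=2-4R^{-2}$. For $a\in\aC^{n-2}$ with $|a|<r/(R+1)$ let
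\[\iota_a(\xi,\tau)=(-r+r^2\xi,\ (\xi-1)a,\ r\tau),\qquad|\xi|<R,\quad\log|\tau|<-\mu(\re\xi)^+.\]
On the image of $\iota_a$ we have $\rho\le-r/2+O(r^2)<0$ and $\sigma_\mu=0$. So $\iota_a$ maps into $\Om_\mu$, and $\iota_a(1,0)=w_r$. The function
\[m(\xi,s)=\max_{|\tau|=e^{\re s}}g_\mu(\iota_a(\xi,\tau))\]
is nonpositive and plurisubharmonic on the pseudoconvex set $\{|\xi|<R,\ \re s<-\mu(\re\xi)^+\}$, and it does not depend on $\im s$. From now on $s$ is real. By Kiselman's minimum principle \cite{Ki} the function
\[\Lambda(\xi)=\inf\left\{m(\xi,s)-\frac{\beta s}\mu:\ s<-\mu(\re\xi)^+\right\}\]
is subharmonic for $|\xi|<R$.

Letting $s$ tend to its upper bound we get $\Lambda\le\beta(\re\xi)^+$. Taking $s=\log|\xi-1|$ we get $\Lambda\le(1-\beta/\mu)\log|\xi-1|+O(1)$ near $\xi=1$. Hence on the half-disk $\{|\xi|<R,\ \re\xi>0\}$
\[\Lambda(\xi)\le\beta\re\xi+\left(1-\frac\beta\mu\right)\log\left|\frac{(\xi-1)(R^2+\xi)}{(\xi+1)(R^2-\xi)}\right|,\]
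because the logarithm is the Green function of the half-disk with pole at $1$. Near $\xi=0$ this logarithm equals $(-2+2R^{-2}+O(|\xi|))\re\xi$. So there is $\eps\in(0,1)$, depending only on $r$, such that for all large $\mu$ and all $a$
\[\Lambda(\xi)\le-R^{-2}(\re\xi)^+\quad\text{when }|\xi|\le\eps.\]
Majorizing $\Lambda$ by a Poisson integral, we find $\kappa>0$, depending only on $r$, such that $\Lambda<-\kappa$ for $|\xi|\le\eps/2$.

Now fix $a$ and $\xi$ with $|\xi|<\eps/2$ and $\re\xi<0$. By the definition of $\Lambda$ and \eqref{e:low}, for each large $\mu$ there is $s_\mu<0$ with
\[\frac2\mu(s_\mu+\log r)\le m(\xi,s_\mu)<\frac{\beta s_\mu}\mu-\kappa.\]
Since $\beta<2$, it follows that $s_\mu\to-\infty$ as $\mu\to\infty$. The function $m(\xi,\cdot)$ is convex and nonpositive on $(-\infty,0)$, so for $s_\mu\le s<0$
\[m(\xi,s)\le\frac s{s_\mu}m(\xi,s_\mu)\le\frac{\beta s}\mu.\]
The points $\iota_a(\xi,\tau)$, with $a$ and $\xi$ as above and $|\tau|<1$, fill an open set $O_r\sbs\Om\sm E_r$, because $\xi\ne1$. We have proved that
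\begin{equation}\label{e:up}
\limsup_{\mu\to\infty}\frac\mu2g_\mu\le\frac\beta2\log\frac{|f|}r\quad\text{on }O_r\sm\{f=0\}.
\end{equation}

\emph{Step 4: the limit.} By \eqref{e:low}, along some sequence $\mu\to\infty$ the functions $\frac\mu2g_\mu$ converge in $L^1_{loc}(\Om\sm E_r)$ to a plurisubharmonic function $v_r$ with $\log|f|\le v_r\le0$. By \eqref{e:up} the Lelong numbers of $v_r$ are at least $\beta/2$ on $Y\cap O_r$.

Fix a small $r_0>0$ and let $r$ be much smaller. The segment $\{(\zeta,0,0):-r_0\le\zeta<-r\}$ lies in $Y\sm E_r$ and meets $O_r$. Let $Y_r$ be the component of $Y\sm E_r$ that contains it. By Siu's theorem \cite{S} the set where the Lelong numbers of $v_r$ are at least $\beta/2$ is analytic. So it contains $Y_r$, and therefore $dd^cv_r\ge\frac\beta2[Y_r]$ on $\Om\sm E_r$.

Let $r\to0$. Then $\beta\to2$ and the caps $E_r$ shrink to $q$. Since $Y$ is connected and all $Y_r$ contain $(-r_0,0,0)$, every compact subset of $Y$ eventually lies in $Y_r$. Along a subsequence the functions $v_r$ converge to some $v\in PSH^-(\Om)$ with $v\ge\log|f|$ and $dd^cv\ge[Y]$. Choosing first $r$ small and then $\mu$ large, we see that $v\in\cL$.
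\end{proof}

\section{Irreducible divisors}
Let $u\in PSH^-(\Om)$ and let $T$ be a closed positive $(1,1)$-current on $\Om$. We call the pair $(u,T)$ \emph{realizable} if there is $v\in\cL$ with $v\ge u$ and $dd^cv\ge T$. Realizability is preserved when the pair is multiplied by a positive number and when $T$ is decreased. It is also preserved under limits: if the pairs $(u_k,T_k)$ are realized by $v_k$, $u_k\to u$ in $PSH^-(\Om)$ and $T_k\to T$ weakly, then $u_k\le v_k\le0$, and any limit point of $\{v_k\}$ realizes $(u,T)$.

Lemma \ref{L:tube} accounts for only one component of a divisor. The next lemma lets us join several components into one.

\begin{Lemma}\label{L:hur}
Let $F\not\equiv0$ be holomorphic on $\Om$ and let $\delta_k\to0$ be nonzero regular values of $F$. Suppose that $X_k$ is a union of components of $\{F=\delta_k\}$ and $[X_k]\to T'$ weakly. Then $\supp T'$ is a union of connected components of $\{F=0\}$.
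\end{Lemma}
\begin{proof}
The support is a closed subset of $\{F=0\}$, and we must show that it is relatively open. Let $x\in\supp T'$. After a linear change of coordinates there is a polydisk $\Pi=\Pi'\times\Delta\Subset\Om$ centered at $x$ such that $F\ne0$ on $\ovr{\Pi'}\times\bd\Delta$. For large $k$ the set $X_k\cap\Pi$ is the divisor of a monic polynomial $B_k$ in the last variable, with holomorphic coefficients and with roots in $\Delta$. The degrees and the coefficients are bounded. So a subsequence converges to a monic polynomial $B$, and $T'=dd^c\log|B|$ on $\Pi$. In particular $B(x)=0$.

Suppose that $B$ does not vanish identically on $\{F=0\}$ near $x$. Then there is a holomorphic map $\varphi:\aD\to\{F=0\}\cap\Pi$ with $\varphi(0)=x$ and $B\circ\varphi\not\equiv0$. By Hurwitz's theorem $B_k\circ\varphi$ has a zero for large $k$. This is impossible, since $F=\delta_k\ne0$ on $X_k$.
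\end{proof}

\begin{Lemma}\label{L:div}
If $f\not\equiv0$ is holomorphic near $\ovr\Om$ and $|f|<1$ on $\ovr\Om$, then the pair $(\log|f|,dd^c\log|f|)$ is realizable.
\end{Lemma}
\begin{proof}
Let $Z_1,\dots,Z_l$ be finitely many irreducible components of $\{f=0\}\cap\Om$, with multiplicities $m_1,\dots,m_l$. It suffices to show that $(\log|f|,\sum m_i[Z_i])$ is realizable, because such sums converge to $dd^c\log|f|$.

Take a point $b\in\Om$ on the inner normal at a point of $W\cap\bd\Om$, close to the boundary. For all $q$ in some nonempty open subset of $W\cap\bd\Om$, the segment $[b,q)$ lies in $\Om$ and is transversal to $\bd\Om$ at $q$. Join $b$ to each $Z_i$ by a polygonal line in $\Om$. Since $n\ge2$, every segment lies in a complex hyperplane, so some polynomial $h_1\not\equiv0$ vanishes on all these lines. Choose $q$ as above with $f(q)h_1(q)\ne0$, and a nonconstant affine function $h_0$ vanishing at $b$ and $q$. Let $h$ be a multiple of $h_0h_1$ with $0<\max_{\ovr\Om}|h|<1$.

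For a positive integer $N$ put $F=f^Nh$. One connected component $Z$ of $\{F=0\}\cap\Om$ contains $[b,q)$ and all the $Z_i$. The form $dF(q)\ne0$ annihilates $q-b$, while $\bd\rho(q)$ does not. Hence $dF\wedge\bd\rho\ne0$ on some neighborhood $Q\sbs W$ of $q$. We may assume that $Q$ is a cube centered at $q$ in smooth real coordinates, three of which are $\re F$, $\im F$ and $\rho$.

By Sard's theorem there are nonzero regular values $\delta_k\to0$ of $F$. For large $k$ the set $\{F=\delta_k\}\cap\Om\cap Q$ is connected, and there is a point $q_k\in\bd\Om\cap Q$ with $F(q_k)=\delta_k$. Let $Y_k$ be the component of $\{F=\delta_k\}\cap\Om$ containing this connected set, and let $X_k$ be the union of the other components. The triple $(F-\delta_k,q_k,Y_k)$ is admissible for large $k$. By Lemma \ref{L:tube} the pair $(\log|F-\delta_k|,[Y_k])$ is realizable.

Since $\log|F-\delta_k|\to\log|F|$ in $L^1_{loc}$, we may assume that $[Y_k]\to T$ and $[X_k]\to T'$, where $T+T'=dd^c\log|F|$. Then $(\log|F|,T)$ is realizable. The current $T'$ vanishes on $\Om\cap Q$, so by Lemma \ref{L:hur} its support misses $Z$. Hence $T=dd^c\log|F|$ near $Z$, and $T\ge N\sum m_i[Z_i]$. Dividing by $N$ we find that
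\[\Big(\log|f|+N^{-1}\log|h|,\ \sum m_i[Z_i]\Big)\]
is realizable. Since $h$ does not depend on $N$, we can let $N\to\infty$.
\end{proof}

\begin{Proposition}\label{P:all}
$\cL=PSH^-(\Om)$.
\end{Proposition}
\begin{proof}
Every $u_0\in PSH^-(\Om)$ is the limit of $u=\max\{u_0-1/A,A\rho\}$ as $A\to\infty$, so it suffices to show that $u\in\cL$. This function equals $A\rho$ near $\bd\Om$. Thus it extends to a plurisubharmonic function on a pseudoconvex domain $\Om^*\supset\ovr\Om$.

On a pseudoconvex domain the functions $N^{-1}\log|f|$, with $f\not\equiv0$ holomorphic and $N$ a positive integer, are $L^1_{loc}$-dense in the plurisubharmonic functions \cite[Theorem 4.2.13]{H}. Let $N_k^{-1}\log|f_k|\to u$ on $\Om^*$. By Hartogs' lemma the upper limit of $\max_{\ovr\Om}N_k^{-1}\log|f_k|$ is at most $0$. So we can multiply the $f_k$ by constants, without changing the limit, to get $|f_k|<1$ on $\ovr\Om$. By Lemma \ref{L:div} the pair $(u,dd^cu)$ is realizable, say by $v\in\cL$.

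Since $dd^c(v-u)\ge0$, the difference $v-u$ agrees almost everywhere with a plurisubharmonic function. This function lies between $0$ and $-A\rho$, so it vanishes by the maximum principle. Thus $u=v\in\cL$.
\end{proof}

\section{The existence of universal domains}
We now make infinitely many dents accumulating at one point.

\begin{Theorem}\label{T:main}
Let $D_0\sbs\aC^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with $C^\infty$ boundary, let $p\in\bd D_0$, and let $U$ be a neighborhood of $p$. There is a domain $D\sbs D_0$ with $p\in\bd D$ and $D\sm U=D_0\sm U$ such that:
\begin{enumerate}
\item $D$ is hyperconvex, and $\bd D\sm\{p\}$ is $C^\infty$ and strongly pseudoconvex;
\item a homeomorphism of $\aC^n$ that fixes $p$ and is a diffeomorphism off $p$ carries $D_0$ onto $D$;
\item for every $u\in PSH^-(D)$ there are points $w_j\to p$ and numbers $\lambda_j>0$ such that $\lambda_jg_D(\cdot,w_j)\to u$ in $L^1_{loc}(D)$.
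\end{enumerate}
\end{Theorem}
\begin{proof}
Choose balls $W_j$, $j\ge1$, centered on $\bd D_0$ and shrinking to $p$, whose closures are disjoint and lie in $U\sm\{p\}$. Choose also a sequence of pairs $(k_j,l_j)$ of nonnegative integers with $k_j<j$ in which every pair occurs infinitely often.

We construct domains $\Om_j=\{\rho_j<0\}$ and compact sets $K_j=\{\rho_j\le-\eta_j\}$. We start with $\Om_0=D_0$, a smooth strictly plurisubharmonic defining function $\rho_0$, and a small $\eta_0>0$. As soon as $\Om_k$ is constructed we fix a dense sequence $\{u_{kl}\}_{l\ge0}$ in $PSH^-(\Om_k)$.

Suppose that $\Om_{j-1}$ and $K_{j-1}$ are given, and let $u_j$ be the restriction of $u_{k_jl_j}$ to $\Om_{j-1}$. By Proposition \ref{P:all} there are a dent $\Om_j$ of $\Om_{j-1}$ in $W_j\sm K_{j-1}$, with defining function $\rho_j=\rho_{j-1}+\sigma_j$, a point $w_j\in\Om_j\cap W_j$ and a number $\lambda_j>0$ such that
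\begin{equation}\label{e:step}
\|\lambda_jg_G(\cdot,w_j)-u_j\|_{L^1(K_{j-1})}<1/j
\end{equation}
for $G=\Om_j$. Green functions of an exhaustion of $\Om_j$ decrease to $g_{\Om_j}$. So we can choose $0<\eta_j<\min\{\eta_{j-1},1/j\}$ so small that $w_j\in K_j$ and \eqref{e:step} holds for every domain $G$ with $K_j\sbs G\sbs\Om_j$. Note that $K_{j-1}\sbs K_j$, because $\sigma_j=0$ on $K_{j-1}$.

Let $D=\bigcap\Om_j$. The diffeomorphisms belonging to the dents have disjoint supports shrinking to $p$, so together they give the homeomorphism in (2). In particular $D$ is a domain and $p\in\bd D$. Near any point other than $p$ it coincides with some $\Om_j$. The sum $\rho=\rho_0+\sum\sigma_j$ is locally finite, plurisubharmonic and negative on $D$. Since $\sigma_i=0$ on $K_j$ for $i>j$, we have
\[K_j=\{z\in D:\ \rho(z)\le-\eta_j\}.\]
Thus the sets $K_j$ exhaust $D$, the function $\rho$ is a bounded exhaustion, and (1) follows.

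The functions $u\in PSH^-(D)$ for which (3) holds form a closed set. By \eqref{e:step} with $G=D$ this set contains the restriction of every $u_{kl}$, and hence the restrictions of all functions in $PSH^-(\Om_k)$ for all $k$. It remains to show that these restrictions are dense in $PSH^-(D)$.

Given $u\in PSH^-(D)$ and $A>0$, consider the function equal to $\max\{u-A\eta_k,A\rho_k\}$ on $K_k$ and to $A\rho_k$ on $\Om_k\sm K_k$. It belongs to $PSH^-(\Om_k)$, since $u-A\eta_k\le A\rho_k$ on $\bd K_k$. As $k\to\infty$ these functions converge on $D$ to $\max\{u,A\rho\}$, which in turn converges to $u$ as $A\to\infty$.
\end{proof}

\begin{Corollary}\label{C:main}
For the domain $D$ of Theorem \ref{T:main},
\[\wtl D=\wtl D_p=\bd_PD=S(D),\]
and this set is homeomorphic to the Hilbert cube. The pluripotential boundary contains smooth strictly plurisubharmonic functions, which are not maximal on any open set. The map $\Phi^{-1}$ is discontinuous at every point of $\Phi(D)$.
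\end{Corollary}
\begin{proof}
By (3), $\wtl D_p=S(D)$. Bounded functions are dense in $S(D)$ and do not lie in $\Phi(D)$, so $\bd_PD=S(D)$. The norm is additive on $PSH^-(D)$. Hence $S(D)$ is an infinite-dimensional compact convex subset of a separable Banach space, and it is a Hilbert cube by Keller's theorem \cite{Ke}. It contains a multiple of $|z|^2-C$ for large $C$. Finally, each $\Phi(w)$ is a limit of $\Phi(w_j)$ with $w_j\to p$.
\end{proof}

\section{Convexifiable boundary points}
Let $p\in\bd D$. Suppose that some neighborhood $U$ of $p$ can be identified biholomorphically with the ball $B_2$, where $B_r=\{|z|<r\}$, so that $p=0$ and $G=D\cap U$ is convex. We consider two conditions:
\begin{itemize}
\item[(S)] $\bd G$ contains no segment with an endpoint at $0$;
\item[(F)] for some $L\ge2$, near $0$ the boundary of $G$ is of class $C^L$ and has order of contact at most $L$ with complex lines.
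\end{itemize}
We say that $p$ satisfies (S) or (F) if this holds in some such chart. Condition (S) requires no smoothness. A strongly pseudoconvex point of a $C^2$ boundary satisfies both conditions.

Let $k$ be the Kobayashi distance of $G$, normalized so that Lempert's theorem \cite{Le} reads $g_G=\log\tanh(k/2)$. Fix $z_0\in G$ and put
\[c(w)=-g_G(z_0,w),\qquad\gamma_w=\frac{g_G(\cdot,w)}{c(w)}.\]
As $w\to0$ we have $k(z_0,w)\to\infty$, and therefore, locally uniformly on $G$,
\[\gamma_w(z)=-(1+o(1))\,e^{k(z_0,w)-k(z,w)}.\]
The exponents are $1$-Lipschitz for $k$ and vanish at $z_0$. So every sequence $w_j\to0$ has a subsequence along which $\gamma_{w_j}$ converges locally uniformly. The limits form a compact set $\cH$. They are the functions $-e^{-h}$, where $h$ is a horofunction of $G$ at $0$. Each $H\in\cH$ is continuous and maximal, and $H(z_0)=-1$.

Under (F) we use two known results on convex domains. First \cite[Section 3]{AF}, for every $q\in\bd G\sm\{0\}$
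\begin{equation}\label{e:gromov}
\limsup_{(z,w)\to(q,0)}\big(k(z,z_0)+k(w,z_0)-k(z,w)\big)<\infty.
\end{equation}
Second, the limit of $k(z,w)-k(z_0,w)$ as $w\to0$ exists (see \cite{AF} and \cite[Section 3.3]{ABF}). So in this case $\cH$ is a single function.

\begin{Lemma}\label{L:conv}
Assume {\rm(S)} or {\rm(F)}.
\begin{enumerate}
\item There is a continuous function $\phi$ on $\ovr G$, plurisubharmonic on $G$, such that $\phi(0)=0$ and $\phi<0$ on $\ovr G\sm\{0\}$.
\item For every $r>0$ the functions $\gamma_w$ with $w$ close enough to $0$ are uniformly bounded on $G\sm B_r$. They tend to $0$ uniformly in $w$ as $z\in G\sm B_r$ approaches $\bd G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $\ell_0$ be a real linear function that is negative on $G$. The convex set $\ovr G\cap\{\ell_0=0\}$ contains no complex affine disk, since otherwise $\bd G$ would contain such disks arbitrarily close to $0$, as well as segments ending at $0$. So this set lies in $\aR^n$ in suitable complex linear coordinates $z'$. By compactness there is a continuous concave nondecreasing function $\omega$ with $\omega(0)=0$ and $2|\im z'|^2\le\omega(-\ell_0)$ on $\ovr G$. Then $\phi=-\re\sum(z'_i)^2-\omega(-\ell_0)$ is plurisubharmonic and $\phi\le-|z'|^2$.

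(2) Assume (F). By compactness the expression in \eqref{e:gromov} is bounded above for $z\in G\sm B_r$ and $w$ close to $0$. Hence $|\gamma_w(z)|\le Ce^{-k(z,z_0)}$ for these $z$ and $w$, and the right side tends to $0$ at $\bd G$.

Assume (S). Then $I_r=\{z/2:z\in\ovr G\sm B_r\}$ is a compact subset of $G$. The map $z\mapsto(z+w)/2$ sends $G$ into itself and fixes $w$. So for $z\in G\sm B_r$ and $w$ close to $0$
\[\gamma_w(z)\ge\gamma_w\big((z+w)/2\big)\ge-C(r),\]
because the midpoints stay in a compact subset of $G$.

Now let $z\in G\sm B_r$ be at distance $\delta<r/2$ from $\bd G$, and let $q$ be a nearest boundary point. Let $\ell$ be a real affine function with unit gradient that is negative on $G$ and vanishes at $q$. Fix $0<a<\min\{r,\dist(I_{r/2},\bd G)\}$. Then $\ell(0)=2\ell(q/2)\le-2a$, so $\ell\le-a$ on $\ovr B_a$. For $w$ close to $0$ we get $a^{-1}C(a)\ell\le\gamma_w$ on $G\cap\bd B_a$, and hence on $G\sm\ovr B_a$ by Lemma \ref{L:comp}. Thus $\gamma_w(z)\ge-a^{-1}C(a)\delta$.
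\end{proof}

By this lemma every $H\in\cH$ tends to $0$ on $\bd G\sm\{0\}$. Moreover, locally uniform convergence of $\gamma_{w_j}$ with $w_j\to0$, or of a sequence in $\cH$, is uniform on each $G\sm B_r$.

The next proof uses gluing with a peak function, a standard device for Green functions (compare \cite{C} and \cite{BST}). Here the peak function is multiplied by $c(w)$, so the error remains small after normalization.

\begin{Theorem}\label{T:loc}
Let $p\in\bd D$ satisfy {\rm(S)} or {\rm(F)}. If $w_j\to p$ and $\gamma_{w_j}\to H\in\cH$, then the functions $g_D(\cdot,w_j)/c(w_j)$ converge, uniformly outside every neighborhood of $p$, to a function $H_D$. Moreover:
\begin{enumerate}
\item $H_D$ is the largest function in $PSH^-(D)$ that does not exceed $H$ on $G$;
\item $H_D$ is maximal, is bounded outside every neighborhood of $p$, and is unbounded;
\item the map $H\mapsto H_D/\|H_D\|_V$ is a homeomorphism of $\cH$ onto $\wtl D_p$.
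\end{enumerate}
\end{Theorem}
\begin{proof}
Put $\Gamma_w=g_D(\cdot,w)/c(w)$ and $\Sigma_r=G\cap\bd B_r$. Choose $b>0$ with $\phi\le-2b$ on $G\sm B_1$, and then $r_1<1$ with $\phi\ge-b$ on $\Sigma_{r_1}$. By Lemma \ref{L:conv} there is $A>0$ such that $\gamma_w\ge-Ab$ on $\Sigma_{r_1}$ for $w$ close to $p$. Define
\[v=\begin{cases}\gamma_w+A\phi&\text{on }G\cap\ovr B_{r_1},\\
\max\{\gamma_w+A\phi,-2Ab\}&\text{on }G\sm\ovr B_{r_1},\\
-2Ab&\text{on }D\sm G.\end{cases}\]
We have $\gamma_w+A\phi\ge-2Ab$ on $\Sigma_{r_1}$, and $v=-2Ab$ outside $B_1$. So $v\in PSH^-(D)$. Since $c(w)v$ has a logarithmic pole at $w$, we get $v\le\Gamma_w$. Together with $g_D\le g_G$ this gives
\begin{equation}\label{e:loc}
\gamma_w+A\phi\le\Gamma_w\le\gamma_w\ \text{ on }G,\qquad\Gamma_w\ge-2Ab\ \text{ on }D\sm G.
\end{equation}

Let $e(r)=A\sup_{\Sigma_r}|\phi|$, so that $e(r)\to0$ as $r\to0$. For $w$ and $w'$ close to $p$, \eqref{e:loc} and Lemma \ref{L:comp} yield
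\begin{equation}\label{e:cauchy}
\sup_{D\sm B_r}|\Gamma_w-\Gamma_{w'}|\le\sup_{\Sigma_r}|\Gamma_w-\Gamma_{w'}|\le\sup_{\Sigma_r}|\gamma_w-\gamma_{w'}|+e(r).
\end{equation}
As $r$ can be taken arbitrarily small, the sequence $\Gamma_{w_j}$ is uniformly Cauchy outside every neighborhood of $p$. Its limit $H_D$ satisfies $H+A\phi\le H_D\le H$ on $G$.

Suppose that $u\in PSH^-(D)$ and $u\le H$ on $G$. By \eqref{e:loc}, $u-e(r)-\sup_{\Sigma_r}|H-\gamma_{w_j}|\le\Gamma_{w_j}$ on $\Sigma_r$, and hence on $D\sm B_r$ by Lemma \ref{L:comp}. Letting $j\to\infty$ and then $r\to0$ we get $u\le H_D$. This proves (1), and shows that $H_D$ depends only on $H$.

The function $H_D$ is a locally uniform limit of maximal functions, so it is maximal. By \eqref{e:loc} and Lemma \ref{L:conv} it is bounded outside every neighborhood of $p$. If $H$ were bounded, then for every $\eps>0$ we would have $\eps\log(|z|/2)-\eps\le H$ near $\bd G$, and so on all of $G$ by maximality. This contradicts $H(z_0)=-1$. Thus $H$ and $H_D$ are unbounded, which proves (2).

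The map in (3) is onto, because every sequence $w_j\to p$ has a subsequence along which $\gamma_{w_j}$ converges. It is continuous, because \eqref{e:cauchy} gives
\[\sup_{D\sm B_r}|H_D-H'_D|\le\sup_{\Sigma_r}|H-H'|+e(r).\]
If $H_D=\lambda H'_D$, then $H-\lambda H'$ tends to $0$ at $p$, since $\phi(p)=0$. It also tends to $0$ at all other points of $\bd G$. By maximality $H=\lambda H'$, and evaluation at $z_0$ gives $\lambda=1$. So the map is a continuous bijection of compact metric spaces.
\end{proof}

\begin{Theorem}\label{T:glob}
Suppose that every boundary point of a bounded domain $D$ satisfies {\rm(S)} or {\rm(F)}. Then $\Phi$ is a homeomorphism of $D$ onto an open dense subset of $\wtl D$, all functions in $\bd_PD$ are locally bounded and maximal, and $\Phi^{-1}$ extends to a continuous map of $\wtl D$ onto $\ovr D$.

If every boundary point satisfies {\rm(F)}, in particular if $D$ is strongly pseudoconvex with $C^2$ boundary, then this map is a homeomorphism.
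\end{Theorem}
\begin{proof}
Let $X$ be the closure of the graph of $\Phi$ in $\ovr D\times S(D)$. Since $\Phi$ is continuous, $X$ consists of the graph, which is open in $X$ and homeomorphic to $D$, and the sets $\{p\}\times\wtl D_p$, $p\in\bd D$. By Theorem \ref{T:loc}(2) a function in $\wtl D_p$ is maximal and locally bounded, so it is not in $\Phi(D)$, and it determines $p$. Hence the projection of $X$ onto $\wtl D$ is injective and is a homeomorphism. The other projection gives the required map onto $\ovr D$. Under (F) each $\wtl D_p$ is a single point by Theorem \ref{T:loc}(3), so this map is also injective.
\end{proof}

\section{Examples}
\begin{Example}
Let $D$ be strongly pseudoconvex with $C^\infty$ boundary and let $p\in\bd D$. Take a smooth domain $D'\sbs D$ that coincides with $D$ near $p$ and is strongly convex in local coordinates. By \cite[Section 2]{BST} the pluricomplex Poisson kernel $P_{D,p}$ is the largest negative plurisubharmonic function on $D$ that does not exceed $P_{D',p}$ on $D'$.

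Choose $U$ so small that $G=D\cap U=D'\cap U$, and let $\cH=\{H\}$. By \cite[Section 7]{P}, or by the horofunction formula of \cite{ABF}, $H_{D'}$ is a positive multiple of $P_{D',p}$. By Theorem \ref{T:loc}(1) a function $u\in PSH^-(D)$ satisfies $u\le H$ on $G$ if and only if $u\le H_{D'}$ on $D'$. Hence $H_D$ is a positive multiple of $P_{D,p}$. So for any $z_0\in D$
\[\lim_{w\to p}\frac{g_D(z,w)}{g_D(z_0,w)}=\frac{P_{D,p}(z)}{P_{D,p}(z_0)},\]
uniformly for $z$ outside any neighborhood of $p$, whether or not $g_D$ is symmetric.
\end{Example}

\begin{Example}
Let $D$ be obtained from the unit ball by Theorem \ref{T:main}. Over each boundary point $q\ne p$ the set $\wtl D_q$ is a single maximal function, by Theorem \ref{T:loc}. Over $p$ we find multiples of $-1$, of $|z|^2-1$, of $\log|z_1|$, and of every Green function of $D$.

The radii of the balls $W_j$ in the proof of Theorem \ref{T:main} can be taken as small as we wish. So we can arrange that $1-|z|=O(|z-p|^N)$ on $\bd D$ for every $N$. Thus the conclusion of Theorem \ref{T:loc} can fail even when the boundary is tangent to a sphere to infinite order at $p$.
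\end{Example}

\begin{Example}
An embedding can always be restored. Let $D^+$ be the one-point compactification of $D$, and let $\widehat D$ be the closure of the graph of $\Phi$ in $D^+\times\wtl D$. Since $\Phi$ is continuous, $D$ is an open dense subset of $\widehat D$, and by \cite[Theorem 6.4]{P} biholomorphisms extend to homeomorphisms of these spaces. For the domains of Theorem \ref{T:glob} we have $\widehat D=\wtl D$. For the domains of Theorem \ref{T:main} the remainder $\widehat D\sm D$ is the Hilbert cube $S(D)$.
\end{Example}

\end{document}
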